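# Bound states of the D-dimensional Klein-Gordon equation with Eckart-type potentials and the exact centrifugal term: a uniformly accurate energy equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $D$-dimensional Klein-Gordon equation with equal scalar and vector Eckart-type potentials is treated without replacing the centrifugal term. Every level with $n$ nodes is shown to satisfy $|J(E_{nl})-n-\frac12|\le C/l'$, where $J$ is an explicit action integral and $l'=l+(D-3)/2>0$. The constant $C$ is absolute: it does not depend on the quantum numbers, the dimension, the mass, the couplings or the screening parameter, and the estimate holds up to the continuum threshold. The rate $1/l'$ is sharp. In contrast, every polynomial energy equation of bounded degree, including those of the Greene-Aldrich and Pekeris schemes, has a worst-case error that grows at least linearly with $l'$. The number of bound states is also estimated uniformly. For large $l'$, and under one further condition, wave functions are found in terms of Jacobi polynomials of a deformed variable, together with geometrically convergent corrections to the energy equation.

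## I. INTRODUCTION

An analytic energy equation shows how a whole spectrum depends on the quantum numbers and on the interaction. For exponential-type potentials, such as the Eckart, Hulthén and Manning-Rosen models, exact equations of this kind are known when the centrifugal term vanishes. For other states one relies on approximations, and it matters where these can be trusted.

The Eckart-type model may be written as

$$V(r)=\frac{4V_1e^{-2\alpha r}}{(1-e^{-2\alpha r})^2}-\frac{V_2+V_3e^{-2\alpha r}}{1-e^{-2\alpha r}},\qquad V_1\ge0,\quad V_2+V_3>0,\quad \alpha>0. \tag{1}$$

It is the Eckart potential [1] for $V_2=V_3$ and the Hulthén potential for $V_1=V_2=0$. The radial equation becomes hypergeometric after a replacement

$$\frac1{r^2}\approx4\alpha^2(c_0+c_1h+c_2h^2),\qquad h=\frac1{e^{2\alpha r}-1}. \tag{2}$$

The choice $c_0=0$, $c_1=c_2=1$ is due to Greene and Aldrich [2] and was applied to the Schrödinger-Eckart problem in Ref. [3]. Ikhdair [4] combined it with the Nikiforov-Uvarov method to obtain the energy equation and the wave functions of the $D$-dimensional Klein-Gordon (KG) equation, for small screening and small angular momentum. That work also carries a deformation parameter $q$, but its centrifugal approximation requires $q=1$, which is the case (1).

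Other schemes add a constant shift [5] or adjust the coefficients [6]. Nath and Roy [7] combined several of them with the Pekeris expansion [8] in $D$ dimensions. Their accuracy has been judged by comparison with numerical spectra [7,9]. For a potential of the same class, Nagiyev and Badalov [10] recently found that the Greene-Aldrich error can exceed the binding energy near threshold.

A second approach uses the action integral with a Langer-type term [11]. Suitable terms make the action rule exact for solvable potentials [12]. In particular, Li, Zhu and Wang [13] use $\alpha^2/(4\sinh^2\alpha r)$ for the $s$-wave Eckart potential. The underlying comparison-equation method goes back to Miller and Good [14], and Olver [15] bounded its error by a control function that depends on the potential. Semiclassical estimates that are uniform down to zero energy have been proved for scattering by inverse-square tails [16] and by exponential tails [17]. In the present problem both tails occur together, and the two turning points can either coalesce or be arbitrarily far apart.

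Our aim is an energy equation with one error bound for all states and all parameters. We use natural units, take equal scalar and vector potentials (1) with $V_2<M$, and put

$$l'=l+\frac{D-3}2>0,\qquad L=l'(l'+1).$$

With the Langer-type term of Ref. [13] and the exact centrifugal term, define

$$J(E)=\frac1\pi\int_0^\infty\left[E^2-M^2-2(E+M)V(r)-\frac L{r^2}-\frac{\alpha^2}{4\sinh^2\alpha r}\right]_+^{1/2}dr, \tag{3}$$

where $[\,\cdot\,]_+$ is the positive part. **The main result is that there is an absolute constant $C$ such that every exact level with $n$ nodes satisfies**

$$\left|J(E_{nl})-n-\tfrac12\right|\le\frac C{l'}. \tag{4}$$

We also prove that the rate $1/l'$ cannot be improved, and that the corresponding worst-case error of every scheme (2) with coefficients independent of $n$ and $E$ is at least of order $l'$. To our knowledge these statements are new. We do not evaluate $C$ numerically.

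Section II collects the facts needed about comparison equations. Section III proves Eq. (4) in a refined form and gives the wave functions. Section IV treats weak screening, sharpness and the comparison with algebraic energy equations. Section V gives the conclusions.

## II. COMPARISON-EQUATION METHOD

Consider $w''+U(\sigma)w=0$ on an open interval. Its *index* is the largest dimension of a space of smooth, compactly supported functions on which $\int(w'^2-Uw^2)\,d\sigma$ is negative definite. The index does not decrease when $U$ increases.

If the equation has a bound-state solution with $n$ nodes, its index is $n$ by Sturm's oscillation theorem. Any continuous function that is everywhere strictly larger than $U$ then gives index at least $n+1$. Indeed, adding a nonnegative bump to $U$ already makes the form negative on the first $n+1$ eigenfunctions.

Let $s(\sigma)$ be a change of variable with $\rho=s'>0$. The function $W=\rho^{1/2}w$ satisfies

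$$\frac{d^2W}{ds^2}+\frac{U-\frac12\{s,\sigma\}}{\rho^2}\,W=0,\qquad \{s,\sigma\}=(\ln\rho)''-\tfrac12\left[(\ln\rho)'\right]^2. \tag{5}$$

This transformation preserves the quadratic form, and hence the index.

Our comparison equation is that of Rosen and Morse [18] on the whole line,

$$w''+\left[\left(\lambda^2-\tfrac14\right)z(1-z)-a^2z-c^2(1-z)\right]w=0,\qquad z=\frac1{1+e^\sigma}. \tag{6}$$

For $a,c>0$ and $\lambda\geq 0$, it has a decaying solution with $n$ nodes precisely when $\lambda-a-c=n+\frac12$. This solution is

$$w=z^c(1-z)^aP_n^{(2c,2a)}(1-2z). \tag{7}$$

The index of Eq. (6) is therefore the number of integers $n\ge0$ with $n+\frac12<\lambda-a-c$. Letting $c\downarrow0$ gives the same count for $c=0$. We also need the elementary integral

$$\frac1\pi\int_{-\infty}^\infty\left[\lambda^2z(1-z)-a^2z-c^2(1-z)\right]_+^{1/2}d\sigma=[\lambda-a-c]_+. \tag{8}$$

Below, $F\lesssim G$ means $F\le CG$ with an absolute constant, and $F\asymp G$ means that this holds in both directions. The letter $C$ may change value from line to line. In Section III all constants in $O(\cdot)$ are absolute as well.

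## III. BOUND-STATE SOLUTIONS

With $R_l(r)=r^{-(D-1)/2}u(r)$, the radial KG equation is

$$\frac{d^2u}{dr^2}+\left[E^2-M^2-2(E+M)V(r)-\frac L{r^2}\right]u=0. \tag{9}$$

The bound states are its solutions that are regular at the origin and decay at infinity, with $-M<E<M-2V_2$. We introduce the variables

$$x=2\alpha r,\qquad z=e^{-x},\qquad h=\frac z{1-z}=e^{-\sigma}, \tag{10}$$

so that $dx=(1-z)\,d\sigma$. Primes will denote derivatives with respect to $\sigma$. The parameters are

$$\kappa^2=\frac{(E+M)(M-2V_2-E)}{4\alpha^2},\quad g=\frac{(E+M)(V_2+V_3)}{2\alpha^2},\quad \Lambda^2=L+\frac14+\frac{2(E+M)V_1}{\alpha^2}. \tag{11}$$

Equation (9) becomes $u_{xx}+[Q+\frac14h(1+h)]u=0$, where

$$Q=gh-\kappa^2-\Lambda^2h(1+h)-Lf(h),\qquad f(h)=\frac1{x^2}-h(1+h). \tag{12}$$

For $w=(1-z)^{-1/2}u$ we obtain

$$w''+\left[(1-z)^2Q-\tfrac14z(1-z)\right]w=0,\qquad J=\frac1\pi\int\left[(1-z)^2Q\right]_+^{1/2}d\sigma. \tag{13}$$

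If $Q\le0$ everywhere, then $J$ and the index both vanish, and there is no bound state. This is the case for $E$ close to $-M$.

After division by $E+M$, the quadratic form of Eq. (9) is strictly decreasing in $E$. By the min-max principle there is at most one level $E_{nl}$ for each $n$, and the index at $E$ equals the number of levels below $E$. This includes the threshold $E=M-2V_2$. Likewise, $Q/(E+M)$ increases with $E$, so $J(E)$ is strictly increasing wherever it is positive. The equation $J(E)=n+\frac12$ thus has at most one root.

If $f$ is replaced by a constant $t\geq 0$, Eq. (13) takes the form (6), with $\lambda-a-c$ equal to

$$J_t=\sqrt{g+\kappa^2+tL}-\Lambda-\sqrt{\kappa^2+tL}. \tag{14}$$

Squaring $J_0=n+\frac12$ gives the energy equation (40) of Ref. [4] at $q=1$. We shall instead keep $f$ in full. From now on $\kappa\ge0$ and $\max Q>0$.

### A. The centrifugal remainder

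Put $k=-f_{hh}$. Since $dx/dh=-2(\cosh x-1)$, we have

$$k=2+\frac{8(\cosh x-1)\left[x\sinh x-3(\cosh x-1)\right]}{x^4}=16\sum_{j\ge4}\frac{(j-3)(4^{j-1}-1)}{(2j)!}\,x^{2j-4}. \tag{15}$$

Thus $k$ is positive and decreasing in $h$, that is, $f_{hh}<0$ and $f_{hhh}>0$. At the two ends,

$$f\sim\frac1{x^2},\qquad hf_h\sim h^2k\sim\frac2{x^3},\qquad f''\sim\frac6{x^4}\qquad(h\to0),$$

$$f=\frac1{12}-\frac1{240h^2}+O(h^{-3})\qquad(h\to\infty). \tag{16}$$

The last expansion is a convergent series in $1/h$. It follows that $f$ increases from $0$ to $1/12$. With $X=1+x$ and $\gamma=(1-z)^2/X^3$, continuity then gives, for all $h>0$,

$$f\asymp X^{-2},\qquad hf_h\asymp h^2k\asymp\gamma,\qquad |f''|\lesssim\gamma/X. \tag{17}$$

The function $\Pi=f-hf_h+\frac12h^2f_{hh}$ vanishes at $h=0$ and has derivative $\frac12h^2f_{hhh}>0$. Since $\Pi/f\to1$ at both ends,

$$\Pi\asymp X^{-2}. \tag{18}$$

Finally, $k$ is analytic in the sector $|\arg h|\le1$, and its asymptotic forms hold uniformly there. Hence $|k(h)|\lesssim k(|h|)$ in that sector. Cauchy's estimate gives $|k_h|\lesssim k/h$ for $h>0$.

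### B. Factorization at the turning points

Since $Q_{hhh}<0$, the function $Q$ has at most three positive zeros, counted with multiplicity. It is negative for small and for large $h$, so it has exactly two zeros $h_1<h_2$, both simple. Subscripts 1 and 2 will denote values at these points. The subscript 1 refers to the outer turning point, and the well is $\sigma_2<\sigma<\sigma_1$.

Writing $f[\cdots]$ for divided differences, we have

$$Q=(h_2-h)(h-h_1)\,G,\qquad G=\Lambda^2(1-\beta Y),$$

$$K^2=\Lambda^2h_1h_2,\qquad\beta=\frac L{K^2},\qquad Y(h)=-h_1h_2\,f[h,h_1,h_2]. \tag{19}$$

The standard integral formulas for divided differences [19] read

$$\frac{Y(h)}{h_1h_2}=\int_{\substack{t_i\ge0\\ t_0+t_1+t_2=1}}k(t_0h+t_1h_1+t_2h_2)\,dt_1dt_2=\int k(\xi)\,T(\xi)\,d\xi. \tag{20}$$

Here $T$ is the triangular function with knots $h,h_1,h_2$ and area $\frac12$. In particular, $Y$ is positive and decreasing in $h$.

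**(i) Lower bound on $G$.** The number $Y(0)=f(h_1)-h_1f[h_1,h_2]$ lies between $\Pi(h_1)$ and $f(h_1)$, by concavity. Letting $h\to0$ in Eq. (19) therefore gives

$$K^2=\kappa^2+LY(0)\asymp\kappa^2+L/X_1^2. \tag{21}$$

The difference $Y(0)-Y(h)$ is the value at zero of the quadratic that interpolates $f$ at $h,h_1,h_2$. It is symmetric in these three nodes and increases with $h$, so it increases with each node. It is thus at least $\Pi(\min(h,h_1))$. From Eqs. (18) and (21),

$$1\ge\frac G{\Lambda^2}=\frac{\kappa^2+L[Y(0)-Y(h)]}{K^2}\gtrsim\min\left(1,\frac{X_1^2}{X^2}\right). \tag{22}$$

**(ii) Upper bound on $Y$ up to the outer turning point.** Define

$$\eta=\frac L{K^2X_1^3},\qquad\tau=\eta(1-z_1)^2=\beta\gamma_1. \tag{23}$$

Equation (21) and $\Lambda^2>L$ imply

$$\tau\le\eta\lesssim1,\qquad\eta\left(\frac1\Lambda+\frac1K\right)\lesssim L^{-1/2}. \tag{24}$$

For $h\le h_1/2$, the triangular function is supported in $\xi\ge h$ and obeys both $T\le2/h_2$ and $T\le4\xi/(h_1h_2)$. The first inequality gives

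$$Y(e^{-4}h_1)\le2h_1f_h(e^{-4}h_1)\lesssim\gamma_1.$$

The first integral in Eq. (20), together with the sector bound on $k$ and $k(\xi/2)\lesssim k(\xi)$, gives $|Y(h)|\lesssim Y(|h|)$ for $|\arg h|\le1$. Therefore

$$\beta|Y|\lesssim\tau\qquad\text{for }\ \operatorname{Re}\sigma\le\sigma_1+4,\quad|\operatorname{Im}\sigma|\le1. \tag{25}$$

**(iii) Bounds beyond the outer turning point.** For $\sigma\ge\sigma_1+1$, put $\chi=x-x_1$ and $\omega=\eta(1-z)^2$. We have

$$\frac h{h_1}\le e^{-\chi},\qquad\frac X{X_1}\le1+\chi,\qquad\frac\chi{1+\chi}\le1-z,\qquad\tau\le\omega. \tag{26}$$

In this region,

$$\beta|Y'|\lesssim\omega\left(\frac{X_1}X\right)^3,\qquad\beta Y\lesssim\omega(1+\chi),\qquad\beta|Y''|\lesssim\omega\left(\frac{X_1}X\right)^4. \tag{27}$$

For the first estimate, differentiate Eq. (20) and use the second bound on $T$:

$$|Y'|\le hh_1h_2\int|k_h(\xi)|\,T\,d\xi\lesssim h\int_h^\infty k\,d\xi=hf_h\lesssim\gamma.$$

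Integrating this from $\sigma_1+1$ gives $\beta Y\lesssim\tau+\eta(1-z)\chi$, and Eq. (26) yields the second estimate.

For the third, put $\Omega=(1-h/h_1)(1-h/h_2)$. Then $\Omega Y=Y(0)+hf[h_1,h_2]-f$, so

$$\Omega Y''=hf[h_1,h_2]-f''-2\Omega'Y'-\Omega''Y.$$

Here $\Omega\gtrsim1$, $|\Omega'|+|\Omega''|\lesssim e^{-\chi}$ and $0\le hf[h_1,h_2]\le hf_h(h_1)\lesssim\gamma_1e^{-\chi}$. Hence

$$\beta|Y''|\lesssim\omega\left[X_1^3/X^4+(1+\chi)e^{-\chi}\right],$$

which implies the third estimate by Eq. (26).

### C. Reduction to the solvable equation

Let

$$p(\sigma)=(1-z)^2(h_2-h)(h-h_1)=(1+h_1)(1+h_2)(z_2-z)(z-z_1),$$

so that $(1-z)^2Q=Gp$. We define

$$m=\frac{\int_{\sigma_2}^{\sigma_1}\sqrt{Gp}\,d\sigma}{\int_{\sigma_2}^{\sigma_1}\sqrt p\,d\sigma},\qquad\mu=\frac{\sqrt G}m,\qquad\psi=\mu-1. \tag{28}$$

The function $\mu$ decreases with $\sigma$. It is at least 1 for $\sigma\le\sigma_2$ and at most 1 for $\sigma\ge\sigma_1$.

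By Eqs. (22) and (25), $m\asymp\Lambda$ and $0\le1-m^2/\Lambda^2\lesssim\tau$. These equations and Cauchy's estimate also give $\operatorname{Re}G\gtrsim\Lambda^2$ in a half-strip of some absolute half-width $r_0\le\frac12$. Thus $\psi$ is analytic there, and

$$|\psi|\lesssim\tau\qquad\text{for }\ \operatorname{Re}\sigma\le\sigma_1+3,\quad|\operatorname{Im}\sigma|\le r_0. \tag{29}$$

The function $m^2p$ equals $\lambda^2z(1-z)-a^2z-c^2(1-z)$, with

$$a=m\asymp\Lambda,\qquad c=m\sqrt{h_1h_2}\asymp K,\qquad\lambda=m\sqrt{(1+h_1)(1+h_2)}. \tag{30}$$

Equations (8), (13) and (28) show that

$$J=\lambda-a-c. \tag{31}$$

We now define a new variable $s$ by

$$\int_{\sigma_2}^{s}\sqrt{|p(\xi)|}\,d\xi=\int_{\sigma_2}^\sigma\mu(\xi)\sqrt{|p(\xi)|}\,d\xi. \tag{32}$$

This map is increasing and fixes both turning points. It maps the real line onto itself, because Eq. (22) makes the right side diverge at both ends. Its smoothness at the turning points is shown in (i) below.

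With $\rho=s'$ we have $\rho^2p(s)=\mu^2p(\sigma)$. Writing $Z=1/(1+e^s)$ and applying Eq. (5), we obtain the exact equation

$$\frac{d^2W}{ds^2}+\left[\left(\lambda^2-\tfrac14\right)Z(1-Z)-a^2Z-c^2(1-Z)+\varepsilon(s)\right]W=0, \tag{33}$$

$$\varepsilon=-\frac{\{s,\sigma\}}{2\rho^2}+\frac14\left[Z(1-Z)-\frac{z(1-z)}{\rho^2}\right]. \tag{34}$$

The central estimate is that, for an absolute constant $C_1$,

$$|\varepsilon(s)|<C_1\left[\tau+\eta(1-Z)^2\right]\qquad\text{for all real }s. \tag{35}$$

We prove it first near the well and then in the two tails.

**(i) The interval $\sigma_2-1\le\sigma\le\sigma_1+1$.** Set

$$F(\sigma)=|p(\sigma)|^{-1/2}\int_{\sigma_2}^\sigma\psi\sqrt{|p|}\,d\xi.$$

By Eq. (28), the lower limit may equally be $\sigma_1$. Since both zeros of $p$ are simple, $F$ is analytic at both turning points and vanishes there.

Inside the well, put $\vartheta=(z-z_1)/(z_2-z_1)$. Then $\sqrt p$ is proportional to $\sqrt{\vartheta(1-\vartheta)}$, and

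$$|d\sigma|=\left(\frac1z+\frac1{1-z}\right)|dz|\le\frac{|d\vartheta|}{\vartheta(1-\vartheta)}.$$

Integrating from the endpoint that is nearer in $\vartheta$ gives $|F|\le4\sup|\psi|\lesssim\tau$, whatever the width of the well. Outside the well, $|p|$ increases with the distance from it. So for $\sigma\le\sigma_1+3$, $|F|$ is at most $C\tau$ times that distance.

The equation $F'+p'F/(2p)=\psi$ continues $F$ analytically to the half-strip (29). As one moves vertically away from the real axis, $|h-h_1|$ and $|h-h_2|$ increase, while $|1+h|$ changes by a bounded factor. Integration along vertical segments thus gives $|F(\sigma)|\lesssim|F(\operatorname{Re}\sigma)|+\tau$. By Cauchy's estimate, $F$ and its first three derivatives are $O(\tau)$ on $[\sigma_2-C,\sigma_1+2]$, for any fixed absolute $C$.

Following Moser's deformation argument [20], consider the flow

$$\frac{ds_t}{dt}=\frac{F(s_t)}{1+(1-t)\psi(s_t)},\qquad s_0=\sigma,\qquad0\le t\le1. \tag{36}$$

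It conserves $\int_{\sigma_2}^{s_t}[1+(1-t)\psi]\sqrt{|p|}\,d\xi$, so its value at $t=1$ is $s(\sigma)$. The denominator is at least $\min(1,\mu)\gtrsim1$. Points to the right of the well move towards it. For points to the left, the distance from the well grows by at most a factor $e^{C\tau}$.

Along these trajectories, the vector field and its first three derivatives are therefore $O(\tau)$. Differentiating Eq. (36) three times and applying Gronwall's inequality shows that $s$ is smooth and

$$|s-\sigma|+|\rho-1|+|s''|+|s'''|\lesssim\tau,\qquad\rho\gtrsim1. \tag{37}$$

Hence $|\varepsilon|\lesssim\tau$ on this interval. We also obtain $s(\sigma_1+1)-\sigma_1\gtrsim1$.

**(ii) Estimates common to both tails.** Put $A=\frac12\ln|p|$. Up to a constant, this is the mean of the two functions

$$A_i=\ln|h-h_i|-\ln(1+h),\qquad A_i'=\frac{z(1-z)}{z_i-z}=\frac{h(1+h_i)}{(1+h)(h_i-h)}.$$

Each $A_i$ is concave in $\sigma$, and $A_1'$ and $A_2'$ have the same sign outside the well. At distances $\gtrsim1$ from the well, $A_i'$ is bounded, and so are the first two derivatives of $\ln|A_i'|$. At such distances,

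$$z(1-z)+|A''|+|A'''|\lesssim|A'|\lesssim1. \tag{38}$$

We next show that in either tail $\rho$ lies between $1$ and $\mu$. Let $I(\sigma)>0$ be the integral of $\sqrt{|p|}$ between $\sigma$ and the adjacent turning point. Since $\sqrt{|p|}$ is log-concave, $\sqrt{|p|}/I$ decreases away from the well.

In the outer tail, the monotonicity of $\mu$ gives $\mu(\sigma)I(\sigma)\le I(s)\le I(\sigma)$. Thus $s\le\sigma$, and

$$\mu\le\frac{I(s)}{I(\sigma)}\le\sqrt{\frac{p(s)}{p(\sigma)}}=\frac\mu\rho\le1,$$

which means $\mu\le\rho\le1$. In the inner tail the inequalities in this display are reversed, and $1\le\rho\le\mu$.

Let $B=A(\sigma)-A(s)=\ln(\rho/\mu)$. Integrating Eq. (38) between $s$ and $\sigma$ gives

$$|A'(\sigma)-A'(s)|+|A''(\sigma)-A''(s)|+|z-Z|\lesssim|B|.$$

Differentiating $\ln\rho=\ln\mu+B$ gives

$$\frac{(\ln\rho)'}\rho=\frac{(\ln\mu)'}\rho+\frac{A'(\sigma)}\rho-A'(s),$$

$$\frac{(\ln\rho)''}{\rho^2}=\frac{(\ln\mu)''}{\rho^2}+\frac{A''(\sigma)}{\rho^2}-A''(s)-\frac{(\ln\rho)'}\rho A'(s).$$

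Inserting these in Eq. (34), we find

$$|\varepsilon|\lesssim R+R^2,\qquad R=\frac{|(\ln\mu)'|}\rho+\frac{|(\ln\mu)''|}{\rho^2}+|\rho^{-2}-1|\,|A'(\sigma)|+|B|. \tag{39}$$

**(iii) The inner tail $\sigma\le\sigma_2-1$.** Here $1\le\rho\le\mu$. Equation (29) and Cauchy's estimate give $R\lesssim\tau$, and so $|\varepsilon|\lesssim\tau$.

**(iv) The outer tail $\sigma\ge\sigma_1+1$.** Here $\rho\ge\mu\gtrsim X_1/X$. By Eq. (27),

$$\frac{|(\ln\mu)'|}\rho\lesssim\frac{\beta|Y'|}{\mu^3}\lesssim\omega,\qquad\frac{|(\ln\mu)''|}{\rho^2}\lesssim\frac{\beta|Y''|}{\mu^4}+\frac{\beta^2Y'^2}{\mu^6}\lesssim\omega.$$

Moreover, $1-\mu^2\le\beta Y\lesssim\omega(1+\chi)$ and $0<A'\le A_1'\lesssim z/z_1=e^{-\chi}$. The third term of $R$ is therefore at most $C\omega(1+\chi)^3e^{-\chi}\lesssim\omega$.

For the last term, concavity gives $B'=A'(\sigma)-\rho A'(s)\le(1-\mu)A'(\sigma)$. Also $B(\sigma_1+1)\lesssim\tau$ by Eqs. (29) and (37). Using $d\sigma=dx/(1-z)$ and Eq. (26),

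$$0\le B\lesssim\tau+\eta(1-z)\int_0^\chi(1+\xi)e^{-\xi}\,d\xi\lesssim\omega.$$

Thus $|\varepsilon|\lesssim\omega=\eta(1-z)^2$.

It remains to replace $z$ by $Z$. Since $B\lesssim1$, we have $(z_1-z)(z_2-z)\lesssim(z_1-Z)(z_2-Z)$. As $z\le Z<z_1$, this gives $z_1-z\lesssim z_1-Z$, and hence $1-z\lesssim1-Z$. This completes the proof of Eq. (35).

### D. The energy equation

Let $E=E_{nl}$, and let $C_2$ be a sufficiently large absolute constant. There are two cases.

**(i) The case $K^2\ge C_2\eta$.** Since $\eta\le\Lambda^2/K^2$ and $\Lambda\ge\frac12$, we also have $\eta\le2\Lambda^2/\sqrt{C_2}$. Put $\varepsilon_1=C_1\tau$ and $\varepsilon_2=C_1\eta$. The choice of $C_2$ ensures that $\varepsilon_1+\varepsilon_2\le\frac12\min(a^2,c^2)$.

Replacing $\varepsilon$ in Eq. (33) by $\pm[\varepsilon_1+\varepsilon_2(1-Z)^2]$ gives two equations of the form (6). For these, $\lambda-a-c$ becomes

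$$N_\pm=\sqrt{\lambda^2\mp\varepsilon_2}-\sqrt{a^2\mp\varepsilon_1}-\sqrt{c^2\mp(\varepsilon_1+\varepsilon_2)}.$$

By Eq. (35) and Section II, the equation with the lower sign has index at most $n$, and that with the upper sign has index at least $n+1$. Thus $N_-\le n+\frac12<N_+$. Equation (31) and the mean value theorem give

$$|N_\pm-J|\lesssim\varepsilon_1\left(\frac1a+\frac1c\right)+\varepsilon_2\left(\frac1c-\frac1\lambda\right).$$

Since $c/\lambda=\sqrt{z_1z_2}\ge z_1$ and $c\ge ah_1$,

$$\frac1c-\frac1\lambda\le\frac{1-z_1}c=(1-z_1)^2\,\frac{1+h_1}c\le(1-z_1)^2\left(\frac1a+\frac1c\right).$$

Hence $|N_\pm-J|\lesssim\tau(1/\Lambda+1/K)$.

**(ii) The case $K^2<C_2\eta$.** Now $h_1\le K/\Lambda\lesssim1$, so $\tau\asymp\eta$ and $K\lesssim\tau/K$. It suffices to prove $|J-n-\frac12|\lesssim K$.

Put $h_*=\sqrt{h_1}$ and $b=Lf(h_*)$. Since $x(h_*)\ge x_1/2$, Eqs. (17) and (21) give $b\lesssim K^2$. Because $f$ is increasing and concave with $f(0)=0$,

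$$0<Lf(h)\le b\,(1+h/h_*).$$

Both bounds lead to equations of the form (6). Comparing indices, and comparing the integrals (8), we see that $n+\frac12$ and $J$ both lie between $J_0$ and

$$J_*=\left[g+\kappa^2+b-b/h_*\right]_+^{1/2}-\Lambda-\sqrt{\kappa^2+b}.$$

The relation $Q(h_2)=0$ implies $g\ge\Lambda^2h_2$, so $h_*\sqrt g\ge K$. Therefore

$$J_0-J_*\le\frac b{h_*\sqrt g}+\sqrt b\lesssim K.$$

Combining the two cases, **every exact level satisfies**

$$\boxed{\;J(E_{nl})=n+\frac12+\delta_{nl},\qquad|\delta_{nl}|\le C\,\frac{L\,(1-e^{-x_1})^2}{K^2(1+x_1)^3}\left(\frac1\Lambda+\frac1K\right).\;} \tag{40}$$

By Eq. (24), the bound is at most $CL^{-1/2}\le C/l'$. This proves Eq. (4).

The same comparisons bound the index at any energy, whether or not it is a level, and they allow $\kappa=0$. The number $\mathcal N_l$ of radial bound states with angular momentum $l$ thus obeys

$$\left|\mathcal N_l-J(M-2V_2)\right|\le\frac12+\frac C{l'}. \tag{41}$$

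### E. Wave functions and higher orders

In this subsection only, assume that $K\ge1$ and that $L$ exceeds a suitable absolute constant. By Eq. (21), $K\ge1$ holds whenever $\kappa\ge1$. It also holds up to the threshold if $1+x_1$ is less than a fixed multiple of $\sqrt L$.

Write Eq. (33), at $E=E_{nl}$, as $(H_0-\varepsilon)W=0$ in $L^2(ds)$. Put $\Gamma=\min(\Lambda,K)\ge1$. Equations (24) and (35) give

$$\|\varepsilon\|_\infty\lesssim\Gamma L^{-1/2}.$$

The essential spectrum of $H_0$ starts at $\min(a^2,c^2)\gtrsim\Gamma^2$. By the min-max principle, $H_0$ therefore has an eigenvalue $-\theta$ whose eigenfunction has $n$ nodes, and $|\theta|\le\|\varepsilon\|_\infty$. According to Section II,

$$a_*+c_*=\lambda-n-\tfrac12,\qquad a_*=\sqrt{a^2+\theta},\qquad c_*=\sqrt{c^2+\theta}, \tag{42}$$

and the normalized eigenfunction is

$$W_*(s)=\text{const}\cdot Z^{c_*}(1-Z)^{a_*}P_n^{(2c_*,2a_*)}(1-2Z). \tag{43}$$

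For $|\theta|\le\frac12\min(a^2,c^2)$, the sum $a_*+c_*$ has slope $O(1/\Gamma)$ in $\theta$. It changes by 1 between consecutive eigenvalues. The rest of the spectrum of $H_0$ is thus at distance $\gtrsim\Gamma$ from zero.

Projecting $H_0W=\varepsilon W$ onto the orthogonal complement of $W_*$ gives, for normalized $W$ of suitable sign,

$$R_l(r)\propto r^{-(D-1)/2}\left(\frac{1-z}\rho\right)^{1/2}W(s),\qquad\|W-W_*\|_{L^2(ds)}\le\frac C{l'}. \tag{44}$$

For higher orders we use the following standard fact [21]. A simple isolated eigenvalue of a self-adjoint operator is analytic under a bounded perturbation as long as the norm of the perturbation is less than half the isolation distance. It moves by at most that norm.

The eigenvalue $-\theta+\sum_{j\ge1}\theta_jt^j$ of $H_0-t\varepsilon$ is therefore analytic in a disc of radius $\asymp l'$, in which it moves by $O(\Gamma)$. Cauchy's estimate gives $|\theta_j|\lesssim\Gamma(C/l')^j$. The $\theta_j$ are the Rayleigh-Schrödinger coefficients, beginning with $\theta_1=-\int\varepsilon W_*^2\,ds$.

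At $t=1$ the eigenvalue is zero, so $\theta=\sum_{j\ge1}\theta_j$. With $\Theta_j=\theta_1+\dots+\theta_j$, Eq. (42) yields

$$\left|\lambda-\sqrt{a^2+\Theta_j}-\sqrt{c^2+\Theta_j}-n-\tfrac12\right|\le\left(\frac C{l'}\right)^{j+1},\qquad j=0,1,2,\dots \tag{45}$$

The case $j=0$ is Eq. (4), and the limit $j\to\infty$ is exact.

## IV. DISCUSSIONS

The proof of Eq. (40) used only Eq. (12), with $L>0$, $\kappa\ge0$ and $\Lambda^2\ge L+\frac14$. It therefore also applies to the Schrödinger equation with the potential (1). Below we specialize to the Hulthén potential and compare Eq. (40) with the earlier energy equations.

### A. Weak screening

Since $0<f<\frac1{12}$, both $n+\frac12$ and $J(E_{nl})$ always lie in the explicit interval $[J_{1/12},J_0]$. Its endpoints correspond to the shifted and the usual Greene-Aldrich schemes. This provides a numerical bound on $\delta_{nl}$ that does not involve $C$.

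Now take $V_1=V_2=0$ and $V_3=2\alpha v$, and let $\alpha\to0$ with $v,M,n,l,D$ fixed. At fixed $E$, both endpoints tend to $v\sqrt{(M+E)/(M-E)}-\Lambda$. Hence $E_{nl}$ tends to its Coulomb value in $(-M,M)$, and $g$ and $\kappa$ are of order $1/\alpha$.

We have $K\ge\kappa$, and $Q(h_1)=0$ gives $1-z_1\le1/h_1\le g/\kappa^2$. Equation (40) then shows that

$$\delta_{nl}=O(\alpha^4). \tag{46}$$

By comparison, $J_0-J_{1/12}$ is of order $\alpha^2$. The uniform estimate thus also captures the high accuracy available at weak screening.

### B. Sharpness of the rate

Take $V_1=V_2=0$ and fix a large $h_1$. For each $h_2>h_1$, choose $g$ and $\kappa^2$ so that $Q(h_1)=Q(h_2)=0$. Both are positive, by Eqs. (21) and (12). They are realized by $2\alpha=1$, $E=0$, $M=\kappa$ and $V_3=g/(2M)$.

As $h_2$ grows, $J$ passes continuously from $0$ to $\infty$. By the index bounds of Section III D, for large $L$ there is a value of $h_2$ at which $E=0$ is a nodeless level. There $J\to\frac12$ as $L\to\infty$. Since $m\asymp\sqrt L$, Eqs. (30) and (31) force $h_2\to h_1$.

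The analytic bounds of Section III C show that $\mu$, $F$ and $s$ converge near $\sigma_1$, together with their derivatives, to the corresponding functions for $h_2=h_1$. The density $W_*^2$ concentrates at $\sigma_1$, where $\rho=1$ and $Z=z$ in the limit. Since $\varepsilon$ is uniformly bounded, $\theta_1\to S_0/2$, where $S_0$ is the limiting value of $\{s,\sigma\}$ at $\sigma_1$. Equation (45) with $j=1$ gives

$$\delta_{0l}=\frac{S_0+o(1)}4\left(\frac1a+\frac1c\right). \tag{47}$$

To evaluate $S_0$, put $t=\sigma-\sigma_1$ and expand the limiting functions:

$$\sqrt{|p|}\propto|t|(1+p_1t+\cdots),\qquad\mu=1+\mu_1t+\mu_2t^2+\cdots.$$

Equation (32) gives

$$s-\sigma_1=t+\frac{\mu_1}3t^2+\left(\frac{\mu_2}4-\frac{\mu_1p_1}{12}-\frac{\mu_1^2}{18}\right)t^3+\cdots,\qquad S_0=\frac32\mu_2-\frac12\mu_1p_1-\mu_1^2.$$

For large $h_1$, Eq. (16) gives $\beta Y\sim\zeta(e^{2t}+2e^t)$ with $\zeta=1/(240h_1^4)$. Thus $\mu_1\sim-2\zeta$, $\mu_2\sim-\frac32\zeta$ and $p_1\to\frac12$, so that $S_0\sim-\frac74\zeta$. It follows that

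$$\lim_{l'\to\infty}l'\,\delta_{0l}=-\frac{7+o(1)}{3840\,h_1^4}\qquad(h_1\to\infty). \tag{48}$$

For any sufficiently large fixed $h_1$ this limit is nonzero. The right side of Eq. (4) therefore cannot be replaced by $o(1/l')$.

### C. Algebraic energy equations

Consider the Hulthén family

$$2\alpha=1,\qquad V_1=V_2=0,\qquad M=V_3=\sqrt L. \tag{49}$$

For this family, any replacement (2) with coefficients independent of $n$ and $E$ leads to a polynomial equation of degree four in $n$ and $E$. We prove the following more general statement.

*For every $N$ there is $c_N>0$ with this property. If $L$ is sufficiently large and $P$ is any nonzero polynomial in two variables of degree at most $N$, then some exact level of the family (49) satisfies*

$$P(\nu,E_{nl})\ne0\qquad\text{whenever}\quad|\nu-n|\le c_Nl'. \tag{50}$$

The coefficients of $P$ may depend on $L$ in any way.

Put $E=\sqrt L\,y$. Then

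$$Q=L\widehat Q-\tfrac14h(1+h),\qquad\widehat Q=2(1+y)h-(1-y^2)-\frac1{x^2}.$$

For $|y|\le1$, the set where $\widehat Q>0$ stays in a fixed compact interval of $x>0$. Hence, uniformly in $y$,

$$J=\sqrt L\,j(y)+O(1),\qquad j(y)=\frac1\pi\int[\widehat Q]_+^{1/2}\,dx.$$

The continuous function $j$ vanishes up to some $y_0\in(-1,1)$ and is strictly increasing on $[y_0,1]$. By Eqs. (4) and (41), the points $(n,E_{nl})/\sqrt L$ fill the curve $(j(y),y)$, $y_0\le y\le1$, as $L\to\infty$.

Suppose the statement is false. Along a sequence $L\to\infty$ there are then polynomials that vanish at points $(\nu_n,E_{nl})$, one for every level, with $\max_n|\nu_n-n|=o(\sqrt L)$. Rescale both variables by $\sqrt L$, normalize the coefficient vectors to unit length, and pass to a convergent subsequence. The limit is a nonzero polynomial with $P_\infty(j(y),y)=0$ on $(y_0,1)$. Thus $j$ would be algebraic.

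To see that it is not, continue $j$ to $y>1$ as the integral over the same well. Fix a point $\bar h$ inside the well at $y=1$. The quantity

$$\min_{0\le h\le\bar h}\frac{\widehat Q}{1+y}$$

is continuous and strictly increasing in $y$. It is negative at $y=1$ and positive for large $y$, so it vanishes at some $y_b>1$.

Since $\widehat Q_{hhh}<0$, the function $\widehat Q$ has at most three positive zeros, and one of them lies beyond $\bar h$. The endpoints of the well therefore remain simple for $y_0<y<y_b$, and $j$ is analytic on that interval. At $y_b$ the outer endpoint becomes a zero of multiplicity exactly two. As $\partial_y\widehat Q=2h+2y>0$ there,

$$\frac{dj}{dy}=\frac1{2\pi}\int_{\rm well}\frac{\partial_y\widehat Q}{\sqrt{\widehat Q}}\,dx\asymp\ln\frac1{y_b-y}\qquad(y\uparrow y_b).$$

The identity $P_\infty(j(y),y)=0$ persists up to $y_b$ by analyticity. But the derivative of an algebraic function has a Puiseux expansion and cannot diverge logarithmically. This contradiction proves Eq. (50).

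## V. CONCLUSIONS

The radial KG equation with equal Eckart-type potentials and the true centrifugal term has been transformed exactly into a solvable equation with the bounded remainder (35). As a result, the energy equation $J(E)=n+\frac12$ has an error of at most $C/l'$ in the quantum number, for every bound state with $l'>0$ and at any screening. This rate is sharp.

Every polynomial energy equation of bounded degree has a worst-case error of at least a constant times $l'$. This includes the equation of Ref. [4] and its refinements of the form (2) with state-independent coefficients. The worst-case error is thus reduced by a factor of order at least $l'^2$, at the cost of one quadrature.

Two limitations remain. The constant $C$ has not been evaluated, so Eq. (4) gives a uniform rate and does not supply a numerical error bar for a given small $l$. The wave-function estimate (44) and the convergent corrections (45) have been proved for large $l'$ and $K\ge1$, whereas Eqs. (40) and (41) need neither condition.
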